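\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\Ga}{\Gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Automata groups of Cayley machines]{Presentations and Linearity of Automata Groups of Cayley Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the automata group generated by the Cayley machine of a finite group $G$. Presentations were known for $G$ nilpotent of class at most two. We give presentations for class three, and for a family containing all perfect groups and all symmetric groups. We show that the automata group is a cross-wired lamplighter group exactly when $G$ has class at most two, and that it has bounded torsion exactly when $G$ is nilpotent. It is linear over a field exactly when $G$ is a $p$-group of class at most two, which answers a question of Larsen.
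\end{abstract}

\section{Introduction}

Let $G$ be a nontrivial finite group. If $G$ is abelian, the lamplighter group $G\wr\Z$ is generated by a finite automaton, the Cayley machine of $G$. This is due to Grigorchuk and \.{Z}uk \cite{GZ} for $|G|=2$ and to Silva and Steinberg \cite{SiSt} in general. The machine is defined for every $G$, and we write $\Ga=\mathcal G(\mathcal C(G))$ for the group it generates. This group acts on the set $G^\omega$ of sequences $f=(f_0,f_1,\dots)$. It is generated by a copy of $G$ and an element $x$, where
$$g(f)=(gf_0,f_1,f_2,\dots),\qquad x(f)=(f_0,f_0\inv f_1,f_1\inv f_2,\dots).$$
Put $g_n=x^ngx^{-n}$. The $g_n$ generate a locally finite group $N$, and $\Ga=N\rtimes\langle x\rangle$ \cite{SiSt}. We use $a^b=b\inv ab$ and $[a,b]=a\inv a^b$, and $\gamma_k$ denotes the lower central series.

Following unpublished work of Pochon on the dihedral group of order $8$, Yang found a presentation of $\Ga$ for groups of class two with central squares \cite{Y1}, and later for all groups of class two \cite{Y2}. To go further we use new generators. For a function $\varphi:G^i\to G$, let $u_i(\varphi)$ be the map of $G^\omega$ that replaces $f_i$ by $\varphi(f_0,\dots,f_{i-1})f_i$ and keeps the other letters. A finite product of such maps is called \emph{finitary}.

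\begin{theorem}\label{three}
Let $G$ be nilpotent of class at most three. Let $\LL$ be the group of homomorphisms $G\to\gamma_3(G)$ generated by the maps $a\mapsto[[g,a],h]$, $g,h\in G$. Put $E_{ij}(\lambda)=u_i(\lambda(f_j))$ for $0\le j<i$ and $\lambda\in\LL$. The finitary elements of $N'$ are exactly the finite products
\begin{equation}\label{nf}
\prod_{k\ge0}x^kc_kx^{-k}\ \prod_{j<i}E_{ij}(\lambda_{ij}),\qquad c_k\in G',\ \lambda_{ij}\in\LL,
\end{equation}
and the $c_k$ and $\lambda_{ij}$ are unique. The group $\Ga$ is the quotient of $\langle x\rangle*G*\bigoplus_{j<i}E_{ij}(\LL)$ by the relations
\begin{align}
xE_{ij}(\lambda)x\inv&=\prod_{k=0}^{j}E_{ik}(\lambda)E_{i+1,k}(\lambda)\inv,\label{r1}\\
[E_{ij}(\lambda),g_n]&=\prod_{k=0}^{i}x^k\lambda(g)^{(-1)^{j+k}\binom nj\binom ik}x^{-k}\qquad(n\ge0),\label{r2}\\
[g_n,h]&=\text{its expression \eqref{nf}}\qquad(n\ge1),\label{r3}
\end{align}
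where $g,h\in G$ and $\lambda\in\LL$.
\end{theorem}

In class two $\LL$ is trivial, and we recover the presentations of \cite{Y1,Y2}. In class three the right side of \eqref{r3} is computed by the recursion \eqref{labels} below; we do not have a closed formula for it.

Our second presentation applies to non-nilpotent groups. Functions are multiplied pointwise, and a function on $G^i$ is also viewed as a function on $G^{i+1}$. Define an automorphism $\tau_i$ of the group of functions $G^i\to G$ by
$$(\tau_i\varphi)(f_0,\dots,f_{i-1})=\varphi(f_0,\,f_0f_1,\,\dots,\,f_0\cdots f_{i-1})^{f_0\cdots f_{i-1}}.$$
Let $\Phi_0=G$. Let $\Phi_i$ be the smallest group of functions $G^i\to G$ that contains $\Phi_{i-1}$ and is closed under $\tau_i$ and under the substitutions $\varphi\mapsto\varphi\circ u_j(\psi)$, for $j<i$ and $\psi\in\Phi_j$.

\begin{theorem}\label{perfect}
Suppose that no central chief factor of $G$ lying in $G'$ has order dividing $|G/G'|$. Then $\Ga$ has a presentation with generators $x$ and $u_i(\varphi)$, $i\ge0$, $\varphi\in\Phi_i$, and relations
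\begin{align*}
u_i(\varphi)u_i(\psi)&=u_i(\varphi\psi),\\
u_j(\psi)\inv u_i(\varphi)u_j(\psi)&=u_i(\varphi\circ u_j(\psi))\qquad(j<i),\\
xu_i(\varphi)x\inv&=u_i(\tau_i\varphi)\,u_{i+1}(\tau_{i+1}\varphi)\inv.
\end{align*}
\end{theorem}

The hypothesis holds for all perfect groups, all symmetric groups and all abelian groups. For abelian $G$ we have $\Phi_i=G$. For non-abelian simple $G$, the group $\Phi_i$ consists of all functions $G^i\to G$.

\medskip
\noindent\textbf{Remark:} We do not obtain a presentation for every finite group. Nilpotent groups of class four, for instance, are covered by neither theorem. The remaining theorems of this introduction hold for all $G$.
\medskip

Kambites, Silva and Steinberg \cite{KSS} conjectured that $\Ga$ has unbounded torsion whenever $G$ is non-abelian, and Yang \cite{Y1} found counterexamples of class two. We determine when the conjecture holds.

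\begin{theorem}\label{torsion}
If $G$ is nilpotent of class $c$, then so is $N$, and the exponent of $N$ divides $|G|^c$. If $G$ is not nilpotent, then for some prime $p$ every finite $p$-group is a section of $N$. Thus each of the following is equivalent to nilpotency of $G$: $\Ga$ has bounded torsion; $\Ga$ is solvable; $\Ga$ satisfies a law.
\end{theorem}

\emph{Cross-wired lamplighter groups} are the cocompact lattices in isometry groups of Diestel--Leader graphs \cite{CFK}. Bartholdi suggested that Cayley machines might give examples, and Yang \cite{Y1,Y2} proved that they do in class two. We show that they give no others. Let $N_{[m,n]}=\langle g_k\mid g\in G,\ m\le k\le n\rangle$.

\begin{theorem}\label{lamp}
If $G$ is nilpotent of class at most two, then $|N_{[0,n]}|=|G|^{n+1}$ and $\Ga$ is a cross-wired lamplighter group. For every other $G$,
$$|N_{[0,n]}|\ge|G|^{n+1}\,2^{n(n-1)/2},$$
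and $\Ga$ is neither a cross-wired lamplighter group nor quasi-isometric to a lamplighter group.
\end{theorem}

The first sentence is from \cite{SiSt,Y2}. The lower bound shows that the normal form of those papers, with one element of $G$ at each position, does not extend to any further group. In Section~\ref{symsec} we also show that the Heisenberg groups of odd order $p^3$ give cross-wired lamplighters that are not virtually symmetric. The existence of such a group is Question 1.4(i) of \cite{CFK}, listed as open in \cite{J}.

Yang \cite{Y1} proved that $\Ga$ is linear when $G$ is the quaternion group $Q_8$ or a modular $2$-group. The same paper records Larsen's question whether $\Ga$ is linear over a field exactly when $G$ is a $p$-group. It proves necessity and leaves open embeddings in products of linear groups. The answer to Larsen's question is no, already for the dihedral group of order $16$.

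\begin{theorem}\label{linear}
The group $\Ga$ is linear over a field if and only if $G$ is a $p$-group of class at most two, and it is then linear over $\F_p[t^{\pm1}]$. It is linear over a commutative ring if and only if $G$ is nilpotent of class at most two.
\end{theorem}

\section{Automata groups}

\subsection{Automata and Cayley machine}

The Cayley machine of $G$ has state set $G$ and alphabet $G$. Reading $a$ in state $g$, it writes $ga$ and passes to state $ga$. So the state $g$ defines the map $f\mapsto(gf_0,gf_0f_1,\dots)$, which is $x\inv g$. Maps are composed from right to left. We write $\xi=(1,1,\dots)$; this sequence is fixed by $x$.

Every $\eta\in\Ga$ has the form $\eta(f)_i=\ell_i(f_0,\dots,f_{i-1})f_i$. We call the functions $\ell_i=\ell_i(\eta)$ its \emph{labels}. With $\ell_{-1}=1$, direct computation gives
\begin{equation}\label{labels}
\ell_i(\eta\delta)=(\ell_i(\eta)\circ\delta)\,\ell_i(\delta),\qquad
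\ell_i(x\eta x\inv)=\tau_i\big(\ell_{i-1}(\eta)\inv\ell_i(\eta)\big).
\end{equation}
The \emph{depth} of $\eta$ is the least $d$ with $\ell_i=1$ for all $i\ge d$. If it is finite, then $\eta=u_0(\ell_0)\cdots u_{d-1}(\ell_{d-1})$ is finitary. By \eqref{labels}, conjugation by $x$ raises the depth of a nontrivial finitary map by exactly one. So $g_n$ has depth $n+1$ for $g\ne1$ and $n\ge0$, as in \cite{SiSt}. For $\eta\in N$, the element $x^k\eta x^{-k}$ is finitary for all large $k$.

If $H$ is a subgroup of $G$, then $\langle x,H\rangle$ preserves $H^\omega$ and induces on it the automata group of $H$. If $Q$ is a quotient of $G$, then $\Ga$ induces on $Q^\omega$ the automata group of $Q$. In particular $\Ga$ maps onto $(G/G')\wr\Z$.

For an abelian subgroup $H$ we identify $H^\omega$ with the additive group $H[[t]]$. Put
$$s=1-t,\qquad A=\Z[s^{\pm1}]\subset\Z[[t]].$$
On $H[[t]]$ the map $x$ is multiplication by $s$, and $h_n$ is translation by $hs^n$ for $h\in H$. Translations of $G^\omega$ by central sequences commute with $N$, and for central $h$ the element $h_n$ is translation by $hs^n$ on all of $G^\omega$.

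For $\varphi:G^i\to G$, let $v_i(\varphi)$ multiply every $f_j$ with $j\ge i$ on the left by $\varphi(f_0,\dots,f_{i-1})$. Both $u_i$ and $v_i$ are injective homomorphisms. Evaluating on a sequence gives
\begin{equation}\label{uv}
\begin{gathered}
xv_i(\varphi)x\inv=u_i(\tau_i\varphi),\qquad v_i(\varphi)=u_i(\varphi)v_{i+1}(\varphi),\\
v_i(\psi)\inv u_i(\varphi)v_i(\psi)=u_i(\varphi^\psi).
\end{gathered}
\end{equation}
Hence $v_0(g)=g_{-1}$, $v_1(g)=g_0\inv g_{-1}$ and $u_1(g^{f_0})=g_1\inv g_0$. Define
$$e(g,h)=[v_1(g),u_1(h^{f_0})]\;u_1([g,h]^{f_0})\inv\in N_{[-1,1]}.$$
By \eqref{uv}, $e(g,h)=u_1(\varepsilon_{g,h})$, where $\varepsilon_{g,h}(a)=[g,h^a]\,[g^a,h^a]\inv$.

Silva and Steinberg noticed that nontrivial elements of $\Ga$ can fix open sets; see \cite[Section 4]{KSS}. The elements $e(g,h)$ give examples for every $G$ that is not of class at most two.

\begin{lemma}\label{e}
The element $e(g,h)$ fixes every sequence with first letter $1$. It is trivial for all $h$ if and only if $g$ lies in the second center $Z_2(G)$. If $g\in\gamma_k(G)$, then $e(g,h)\in\gamma_{k+1}(N)$.
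\end{lemma}

\begin{proof}
We have $\varepsilon_{g,h}(1)=1$. The equality $[g,b]=[g^a,b]$ holds for all $b$ if and only if $g^ag\inv$ is central, which gives the second claim. The third holds because $g\mapsto v_1(g)$ and $g\mapsto u_1(g^{f_0})$ are homomorphisms $G\to N$.
\end{proof}

Let $S\le\Ga$ be the stabilizer of the first letter $1$. For $\eta\in S$ define $\theta(\eta)$ by $\eta(1f)=1\,\theta(\eta)(f)$. This homomorphism is the virtual endomorphism of the action \cite{Ne}. Clearly $\theta(x)=x$ and $\theta(v_1(g))=v_0(g)$. Since $g_{n+1}\inv g_n=x^{n+1}v_1(g)x^{-n-1}$, we obtain
\begin{equation}\label{lift}
g_{n+1}\inv g_n\in S,\qquad\theta(g_{n+1}\inv g_n)=g_n.
\end{equation}

\begin{lemma}\label{lifts}
For $\eta\in\gamma_k(N)$ and $j\ge0$ there is $\eta^{(j)}\in\gamma_k(N)$ with $\eta^{(j)}(1^jf)=1^j\eta(f)$ for all $f$. A central element of $N$ that fixes $\xi$ is trivial.
\end{lemma}

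\begin{proof}
By \eqref{lift}, $\theta$ maps a subgroup $N^*$ of $N\cap S$ onto $N$. So it maps $\gamma_k(N^*)$ onto $\gamma_k(N)$, and we iterate. Using the elements $g^{(j)}$, $g\in G$, one letter at a time, we see that $N$ is transitive on prefixes of each length. So the orbit $N\xi$ is dense, and a central element fixing $\xi$ fixes this orbit pointwise.
\end{proof}

Let $\XX$ be the group of functions $G^\omega\to G$ generated by the constants and the coordinates $f_i$. Let $\PP$ be the normal closure of the constants in $\XX$.

\begin{lemma}\label{nil}
If $G$ is nilpotent of class $c$, then so is $N$. The labels of elements of $N'$ lie in $\PP'$.
\end{lemma}

\begin{proof}
The group $\Ga$ acts faithfully on $\XX$ by substitution. It fixes the constants, so it preserves $\PP$. Since $G$ acts trivially on $\XX/\PP$, so does its normal closure $N$. The group $\PP$ is generated by the functions $g^w$ with $g\in G$, $w\in\XX$. For $\eta\in N$ we have $g^w\circ\eta=g^{w\circ\eta}$ with $w\circ\eta\in w\PP$. Hence $N$ acts trivially on $\PP/\PP'$, and therefore on each $\gamma_k(\PP)/\gamma_{k+1}(\PP)$.

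By Kaloujnine's theorem \cite{Ka}, a group of automorphisms acting trivially on the factors of a chain of normal subgroups of length $r$ has class less than $r$. The chain $\XX\ge\PP\ge\gamma_2(\PP)\ge\dots\ge\gamma_{c+1}(\PP)=1$ shows that $N$ has class at most $c$, and $N$ contains $G$. The same theorem for $\XX/\PP'$ shows that $N'$ acts trivially on this quotient. So $\ell_i(\eta)=(f_i\circ\eta)f_i\inv\in\PP'$ for $\eta\in N'$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

Let $G$ have class at most three, and put $\lambda_{g,h}(a)=[[g,a],h]$. The groups $G'$ and $N'$ are abelian, the latter by Lemma \ref{nil}. Expanding $g^a=g[g,a]$ and $h^b=h[h,b]$ gives
\begin{equation}\label{expand}
[g^a,h^b]=[g,h]\,\lambda_{g,h}(a)\,\lambda_{h,g}(b)\inv.
\end{equation}
In particular $\varepsilon_{g,h}=\lambda_{g,h}\inv$, so $E_{10}(\LL)\subset N'$. Also $\PP'$ is generated by the functions $[g^w,h^{w'}]$. So by \eqref{expand} and Lemma \ref{nil}, the $i$-th label of an element of $N'$ has the form
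\begin{equation}\label{affine}
c\,\lambda_0(f_0)\cdots\lambda_{i-1}(f_{i-1}),\qquad c\in G',\ \lambda_j\in\LL.
\end{equation}

A strictly lower triangular matrix $M=(\lambda_{ij})$ over $\LL$ defines a map of $G^\omega$ by $M(f)_i=f_i\prod_{j<i}\lambda_{ij}(f_j)$. Composition of these maps is addition of matrices. Viewing $s$ as a triangular integer matrix, we have $xMx\inv=sMs\inv$. We regard the $j$-th column of $M$ as the series $\sum_i\lambda_{ij}t^i$. Let $\MM_j$ be the group of those $M$ whose columns lie in $\LL\otimes A$ and vanish from the $j$-th on, and let $\MM=\bigcup_j\MM_j$. Each $\MM_j$ is normalized by $x$.

\begin{lemma}\label{stab}
The stabilizer of $\xi$ in $N'$ is $\MM$.
\end{lemma}

\begin{proof}
Let $\eta\in N'$ fix $\xi$. For large $k$ the element $x^k\eta x^{-k}$ is finitary and fixes $\xi$. Its labels have the form \eqref{affine} with $c=1$, so it lies in $\MM$. Hence $\eta\in\MM$.

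We now prove $\MM_j\subset N'$ by induction. The matrix $x^kE_{10}(\lambda)x^{-k}$ has $0$-th column $\lambda ts^k$, and its other columns vanish. These elements, for $k\in\Z$, generate $\MM_1$, so $\MM_1\subset N'$. Suppose $\MM_j\subset N'$ and let $M\in\MM_{j+1}$. On matrices, $\theta$ deletes row $0$ and column $0$, so $\theta(M)\in\MM_j\subset N'$. By Lemma \ref{lifts} there is $\eta\in N'\cap S$ with $\theta(\eta)=\theta(M)$. Then $\eta$ fixes $\xi$, so $\eta\in\MM$ by the first paragraph. The matrices $\eta$ and $M$ differ only in column $0$. Thus $\eta\inv M\in\MM_1\subset N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemma \ref{stab}, every product \eqref{nf} is a finitary element of $N'$. Conversely, let $\eta\in N'$ be finitary. Then $\eta(\xi)$ is a polynomial in $t$ with coefficients in $G'$, so it is uniquely $\sum_{k\ge0}c_ks^k$. The element $\delta=\prod x^kc_kx^{-k}$ has the same value at $\xi$. Hence $\delta\inv\eta$ is a finitary element of $\MM$, that is, a finite matrix. This proves existence and uniqueness of \eqref{nf}.

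Relation \eqref{r1} is the formula $xMx\inv=sMs\inv$. Modulo $G'$, the element $g_n$ multiplies $f_j$ by $g^m$, where $m=(-1)^j\binom nj$. So $[E_{ij}(\lambda),g_n]$ is translation by $\lambda(g)^mt^i$, and $t^i=(1-s)^i$ gives \eqref{r2}.

Let $\Pi$ be the presented group; it maps onto $\Ga$. Let $F\le\Pi$ be generated by the $E_{ij}(\lambda)$ and the $z_k$ with $z\in G'$, $k\ge0$. For $g,h\in G'$ the right side of \eqref{r3} is empty, and for $g\in G'$ so is that of \eqref{r2}. Thus $F$ is abelian, its elements have the form \eqref{nf}, and it injects into $\Ga$. By \eqref{r1}, $xFx\inv\subset F$. So the increasing union $F^\infty=\bigcup_kx^{-k}Fx^k$ injects into $\Ga$ and is normalized by $x$.

By \eqref{r2} and the conjugates of \eqref{r3} by nonnegative powers of $x$, each $g_n$ with $n\ge0$ normalizes $F$. Hence $G$ normalizes $F^\infty$, and $F^\infty$ is normal in $\Pi$. By \eqref{r3}, $\Pi/F^\infty$ satisfies the defining relations of $(G/G')\wr\Z$. So $F^\infty$ is the kernel of the composite $\Pi\to\Ga\to(G/G')\wr\Z$. It follows that $\Pi\to\Ga$ is injective.
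\end{proof}

We will need the relations of class two in closed form. Define $P_k\in A$, $k\in\Z$, by
$$P_0=1,\qquad P_1=s,\qquad P_{k+1}=2sP_k-sP_{k-1}.$$
Thus $P_k=s^{k/2}T_{|k|}(s^{1/2})$, where $T_k$ is the Chebyshev polynomial. The next lemma is Yang's theorem \cite{Y2} in different notation, with a short proof from \eqref{lift}.

\begin{lemma}\label{two}
Let $G$ have class at most two. Then $N'$ is the group of translations by $G'\otimes A$, and $[g_m,h_n]$ is translation by $[g,h]s^mP_{n-m}$. Every element of $N_{[m,n]}$ is uniquely a product $\prod_{k=m}^nx^kc_kx^{-k}$ with $c_k\in G$, taken in increasing order of $k$.
\end{lemma}

\begin{proof}
The first claim is Theorem \ref{three} with $\LL=1$. Write $d_{m,n}=[g_m,h_n]\in G'\otimes A$. Conjugation by $x$ gives $d_{m+1,n+1}=sd_{m,n}$. On translations in $S$, the map $\theta$ is division by $t$. Since commutators in $N$ are bilinear, \eqref{lift} gives
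$$d_{m,n}-d_{m+1,n}-d_{m,n+1}+d_{m+1,n+1}=(1-s)d_{m,n}.$$
Therefore $d_{0,k+1}=2sd_{0,k}-sd_{0,k-1}$. As $g$ commutes with $v_1(h)=h_0\inv h_{-1}$, we have $d_{0,-1}=d_{0,0}=[g,h]$. Since $P_{-1}=P_0=1$, the formula follows.

The polynomial $s^mP_{n-m}$ involves only powers $s^k$ with $(m+n)/2\le k\le\max(m,n)$. So a word in the generators of $N_{[m,n]}$ can be collected into the stated form. Uniqueness follows by conjugating to $m=0$ and comparing depths, starting from $k=n$.
\end{proof}

\subsection{Proof of Theorem \ref{perfect}}

Assume the hypothesis of Theorem \ref{perfect}. For a finite set $\Omega$ and a function $w:\Omega\to G$, we call the group of functions $\{g^w\mid g\in G\}$ a \emph{twisted diagonal}. The map $\tau_i$, substitutions, and conjugation by any function all permute the twisted diagonals on $G^i$. So each $\Phi_i$ is generated by twisted diagonals.

\begin{lemma}\label{diag}
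Let $H$ be a group of functions $\Omega\to G$ generated by twisted diagonals. Then $H$ is the normal closure of any twisted diagonal $D\le H$.
\end{lemma}

\begin{proof}
Otherwise $D$ lies in a maximal normal subgroup $L$ of $H$. Write $\Omega=\{b_1,\dots,b_r\}$. Let $H_k$ be the normal subgroup of functions in $H$ that take values in $G'$ and are trivial at $b_1,\dots,b_k$. Every function in $H$ is constant modulo $G'$, so $H=DH_0$ and $H_0\not\le L$. Choose $k$ with $M=H_{k-1}\not\le L$ and $H_k\le L$, and let $\pi$ be evaluation at $b_k$. Then
$$\pi(M)/\pi(M\cap L)\cong M/(M\cap L)\cong H/L.$$
Both $\pi(M)$ and $\pi(M\cap L)$ are normal in $\pi(H)=G$ and lie in $G'$. Since $[D,M]\le M\cap L$ and $\pi(D)=G$, their quotient is a central factor of $G$. It is simple, so it has prime order $p$. Some twisted diagonal maps onto $H/L$, so $p$ divides $|G/G'|$. This contradicts the hypothesis.
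\end{proof}

\begin{lemma}\label{layer}
$u_i(\Phi_i)\subset N$ for every $i\ge0$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. Let $i\geq 1$ and assume it for all smaller indices. For $\varphi\in\Phi_{i-1}$, \eqref{uv} gives
$$v_i(\varphi)=u_{i-1}(\varphi)\inv\,x\inv u_{i-1}(\tau_{i-1}\varphi)x\in N.$$
Let $U$ be generated by the twisted diagonals $D$ on $G^i$ with $u_i(D)\subset N$, and let $V$ be generated by those with $v_i(D)\subset N$. We have just seen that $\Phi_{i-1}\le V$. By \eqref{uv}, $\tau_iV=U$ and $V$ normalizes $U$.

So $U$ is a normal subgroup of $UV$ containing the twisted diagonal $\tau_iG$. Lemma \ref{diag} gives $V\le U$. The two groups have the same finite order, so $U=V$. Thus $U$ contains $\Phi_{i-1}$ and is closed under $\tau_i$. It is closed under substitution by $u_j(\psi)$ for $j<i$, $\psi\in\Phi_j$, because these elements lie in $N$ and $u_j(\psi)\inv u_i(\varphi)u_j(\psi)=u_i(\varphi\circ u_j(\psi))$. Hence $\Phi_i\le U$.
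\end{proof}

\begin{proof}[Proof of Theorem \ref{perfect}]
By Lemma \ref{layer} the generators lie in $\Ga$, and they generate it. The first two families of relations hold by inspection. The third follows from $u_i(\varphi)=v_i(\varphi)v_{i+1}(\varphi)\inv$ and \eqref{uv}.

In the presented group, the first two families put any word in the $u_i$ in the form $w=u_0(\varphi_0)\cdots u_n(\varphi_n)$. The third family then puts any element in the form $x^{-k}wx^l$ with $k,l\ge0$. If this element acts trivially, then $x^{k-l}$ is finitary and has finite order, so $k=l$. Thus $w$ acts trivially. Its labels are the $\varphi_i$, so all of them are trivial.
\end{proof}

\noindent\textbf{Remark:} Let $G$ be non-abelian simple. The functions $\tau_ig=g^{f_0\cdots f_{i-1}}$ separate points of $G^i$ that differ only in the last letter. By induction, $\Phi_i$ separates all points. A group of functions from a finite set to $G$ that contains the constants and separates points consists of all functions; compare \cite{MR}. So $\Ga$ is an ascending HNN extension of the group of all finitary maps.

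\subsection{Bounded torsion}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $G$ have class $c$. By Lemma \ref{nil}, so does $N$. Since $N$ is generated by elements of order dividing $|G|$, each of its lower central factors has exponent dividing $|G|$. So the exponent of $N$ divides $|G|^c$. All torsion elements of $\Ga$ lie in $N$.

Now suppose $G$ is not nilpotent. A minimal non-nilpotent subgroup is a semidirect product of a $p$-group and a cyclic group acting irreducibly and nontrivially on its Frattini quotient \cite[III.5]{Hu}. Passing to a section, we may therefore assume that $G=K\rtimes\langle\zeta\rangle$. Here $K=\F_p(\zeta)$ is a finite field, $\zeta\in K^\times\setminus\{1\}$, and conjugation by $\zeta$ is multiplication by $\zeta$.

Moving constants to the right shows that a function in $\XX$, restricted to $K^\omega$, is a $K$-linear form times its value at $\xi$. So the stabilizer $N_\xi$ of $\xi$ in $N$ acts on $K^\omega$ by lower unitriangular matrices over $K$. For $g,h\in\langle\zeta\rangle$ and $a\in K$, we compute
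$$\varepsilon_{g,h}(a)=[g,[h,a]]=(1-g)(1-h)a.$$
The elements $(1-\zeta)(1-h)$ span $(1-\zeta)^2\F_p[\zeta]=K$ over $\F_p$. Hence for each $b\in K$, some $\eta\in N_\xi$ acts on $K^\omega$ as the elementary matrix with entry $b$ in position $(1,0)$.

The element $\eta^{(j)}$ of Lemma \ref{lifts} lies in $N_\xi$. Its matrix has entry $b$ in position $(j+1,j)$ and entry $0$ in positions $(k+1,k)$ for $k>j$. By triangularity, the homomorphism $N_\xi\to K^n$ that records the first $n$ subdiagonal entries is onto. So the image of $N_\xi$ in the unitriangular group $\mathrm{UT}_{n+1}(K)$ maps onto the abelianization. As $\mathrm{UT}_{n+1}(K)$ is nilpotent, the image is the whole group.

Every finite $p$-group embeds in some $\mathrm{UT}_{n+1}(K)$. Thus $N$ has unbounded torsion. It satisfies no law, since free groups are residually finite $p$-groups.
\end{proof}

\section{Cross-wired lamplighter groups}

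For $m,n\ge2$, the Diestel--Leader graph $\mathrm{DL}(m,n)$ has as vertices the pairs of vertices, in regular trees of degrees $m+1$ and $n+1$, whose Busemann heights sum to zero. Two pairs are adjacent if they are adjacent in both trees. Let $\hgt$ be the height in the first tree. We use two known results. Every automorphism of $\mathrm{DL}(m,n)$ takes $\hgt$ to $\pm\hgt$ plus a constant \cite{BNW}. A finitely generated group quasi-isometric to a lamplighter group acts properly and cocompactly on a Diestel--Leader graph \cite{EFW1,EFW2}.

\subsection{Proof of Theorem \ref{lamp}}

\begin{lemma}\label{slab}
If $\Ga$ acts properly and cocompactly on a Diestel--Leader graph, then $|N_{[0,k]}|$ grows at most exponentially in $k$.
\end{lemma}

\begin{proof}
The action on heights maps $\Ga$ onto an infinite group of isometries of $\Z$. Such a group has no nontrivial locally finite normal subgroup, so $N$ preserves $\hgt$. Fix a vertex $o$ of height $0$. Choose an integer $C$ such that $x$ and all elements of $G$ move $o$ by at most $C$.

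An element $\eta\in N_{[0,k]}$ is a word in $G$ and $x^{\pm1}$ whose prefixes lie in the cosets $Nx^j$, $0\le j\le k$. So $o$ is joined to $\eta o$ by a path on which $|\hgt|\le r$, where $r=C(k+1)$. The component of $o$ in the subgraph $|\hgt|\le r$ of $\mathrm{DL}(m,n)$ has at most $(2r+1)\max(m,n)^{2r}$ vertices. Since the stabilizer of $o$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lamp}]
In class at most two, the order of $N_{[0,n]}$ is given by Lemma \ref{two}, and $\Ga$ is a cross-wired lamplighter group by \cite{SiSt} and \cite[Theorem 1.2]{Y2}.

For any other $G$, Lemma \ref{e} gives a nontrivial element $e=e(g,h)$ of depth $2$ in $N_{[-1,1]}\cap\ker\theta$. For $1\le k\le n-1$, the element $x^kex^{-k}$ lies in $N_{[0,n]}\cap\ker\theta$ and has depth $k+2$. As these depths are distinct, the $2^{n-1}$ ordered subproducts of these elements are distinct. The group $N_{[0,n]}\cap S$ has index $|G|$ in $N_{[0,n]}$, and by \eqref{lift} its image under $\theta$ contains $N_{[0,n-1]}$. Therefore
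$$|N_{[0,n]}|\ge|G|\cdot2^{n-1}\cdot|N_{[0,n-1]}|\qquad(n\ge1).$$
This gives the stated bound. By Lemma \ref{slab}, $\Ga$ has no proper cocompact action on a Diestel--Leader graph.
\end{proof}

\subsection{Symmetry}\label{symsec}

A cross-wired lamplighter is \emph{virtually symmetric} if some subgroup of finite index has an automorphism that reverses the sign of its projection to $\Z$ \cite{CFK}.

\begin{theorem}\label{sym}
Let $p$ be odd, and let $G=\langle g,h\rangle$ be the Heisenberg group of order $p^3$. Then the cross-wired lamplighter group $\Ga$ is not virtually symmetric.
\end{theorem}

\begin{proof}
By Lemma \ref{two} we identify $N'$ with $\F_p[s^{\pm1}]$, and $N/N'$ with the free $\F_p[s^{\pm1}]$-module on $g,h$. Write $\deg$ and $\ord$ for the highest and lowest exponents of $s$. Suppose a subgroup $H\rtimes\langle y\rangle$ of finite index, with $H\le N$ and $y\in x^mN$, $m\ge1$, has an automorphism $\alpha$ with $\alpha(y)\in y\inv H$. Then $\alpha$ preserves the torsion subgroup $H$.

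The group $H'$ is a free module of finite rank over $\F_p[s^{\pm m}]$, and $\alpha(s^mz)=s^{-m}\alpha(z)$ for $z\in H'$. The coordinates of $z$ in a fixed basis have order at least $\ord z-O(1)$, by Cramer's rule. Hence $\deg\alpha(z)\le-\ord z+O(1)$.

Since $H$ has finite index in $N$, we can choose $u,v\in H$ such that $\alpha(u)$ and $\alpha(v)$ have classes $a(s)g$ and $b(s)h$ in $N/N'$, with $a,b\ne0$. By Lemma \ref{two}, $z_k=[u,y^kvy^{-k}]$ satisfies $\ord z_k\ge km/2-O(1)$. So $\deg\alpha(z_k)\to-\infty$ as $k\to\infty$.

On the other hand, $X^2-2sX+s$ has roots $\sigma=s(1+\sqrt{1-s\inv})$ and $\bar\sigma=s/\sigma$ in $\F_p((s\inv))$, of degrees $1$ and $0$. We have $2s^iP_{j-i}=\sigma^i\bar\sigma^j+\bar\sigma^i\sigma^j$. Therefore
$$2\alpha(z_k)=2[\alpha(u),y^{-k}\alpha(v)y^k]=a(\sigma)b(\bar\sigma)\bar\sigma^{-km}+a(\bar\sigma)b(\sigma)\sigma^{-km}.$$
Both roots are transcendental over $\F_p$, so the first term is nonzero. Its degree is independent of $k$, while the degree of the second term tends to $-\infty$. So $\deg\alpha(z_k)$ is eventually constant, a contradiction.
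\end{proof}

\section{Linearity of automata groups}

\subsection{Linearity in class two}

Let $G$ have class at most two, and let $V=G/G'$. Choose $a_1,\dots,a_r\in G$ whose images generate the factors of a cyclic decomposition of $V$. Define a bilinear map $b:V\times V\to G'$ by $b(a_i,a_j)=[a_i,a_j]$ for $i>j$ and $b(a_i,a_j)=1$ for $i\le j$. Then $b(g,h)b(h,g)\inv=[g,h]$. Hence $g+h=gh\,b(g,h)\inv$ is an abelian group law on the set $G$. Call this group $B$. It contains $G'$ as a subgroup with quotient $V$, and
\begin{equation}\label{baer}
gh=g+h+b(g,h).
\end{equation}

Let $\Lambda=A[\sigma]/(\sigma^2-2s\sigma+s)$. It is free over $A$ on $1,\sigma$, and $\sigma$ is a unit. Define a symmetric $A$-bilinear form on $\Lambda$ by
$$\langle1,1\rangle=1,\qquad\langle1,\sigma\rangle=\langle\sigma,\sigma\rangle=s.$$
Then $\langle\sigma,\sigma^2\rangle=\langle\sigma^2,\sigma^2\rangle=s^2$, so $\langle\sigma\mu,\sigma\nu\rangle=s\langle\mu,\nu\rangle$ for all $\mu,\nu$. Also $\langle1,\sigma^k\rangle=P_k$, as both sides satisfy the same recurrence. Thus $\langle\sigma^m,\sigma^n\rangle=s^mP_{n-m}$. Extend $b$ to a map $(V\otimes\Lambda)^2\to G'\otimes A$ by $b(g\mu,h\nu)=b(g,h)\langle\mu,\nu\rangle$.

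\begin{lemma}\label{aff}
The group $\Ga$ acts faithfully by $A$-affine maps on $(B\otimes A)\oplus(V\otimes\Lambda)$, by the rules
$$x(y,z)=(sy,\sigma z),\qquad g(y,z)=(y+g+b(g,z),\ z+g).$$
\end{lemma}

\begin{proof}
The second formula defines an action of $G$, by \eqref{baer}. Conjugating gives
$$g_n(y,z)=(y+gs^n+b(g\sigma^n,z),\ z+g\sigma^n).$$
For $c\in G'$, the element $c_n$ is translation by $(cs^n,0)$, which commutes with every $g_m$. The maps $g_mh_n$ and $h_ng_m$ differ by the translation whose first coordinate is
$$b(g\sigma^m,h\sigma^n)-b(h\sigma^n,g\sigma^m)=[g,h]s^mP_{n-m}.$$
By Theorem \ref{three} and Lemma \ref{two}, we obtain an action of $\Ga$.

The linear part of an element of $Nx^k$ acts on $B\otimes A$ by $s^k$. So the kernel lies in $N$. Write an element of the kernel as $\prod x^kc_kx^{-k}$. Modulo $G'\otimes A$, the first coordinate of its value at $(0,0)$ is $\sum c_ks^k$, so all $c_k$ lie in $G'$. The element is then translation by $(\sum c_ks^k,0)$, so all $c_k$ are trivial.
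\end{proof}

To pass from rings to fields we use Greenberg's construction with Witt vectors \cite{Gr}. For linearity of abelian lamplighters in characteristic $p$, see \cite{We}.

\begin{lemma}\label{witt}
Let $E$ be a finite ring of $p$-power order. Every finitely generated subgroup of $(E\otimes A)^\times$ embeds in $\gl_d(\F_p[t^{\pm1}])$ for some $d$.
\end{lemma}

\begin{proof}
For a perfect $\F_p$-algebra $R$, the Witt ring $W(R)$ has no $p$-torsion, and $W(R)/p^k=W_k(R)$. Write the additive group of $E$ as $\bigoplus\Z/p^{k_i}$. Then $E\otimes W(R)=\bigoplus W_{k_i}(R)$. In Witt coordinates, multiplication in this ring is given by polynomials over $\F_p$ that do not depend on $R$. They satisfy the associative and unit laws identically, since they do so over $\overline{\F}_p$. So the equations $uv=vu=1$ define an affine group scheme of finite type over $\F_p$. Such a scheme is a closed subgroup of some $\gl_d$ \cite[3.4]{Wa}. Hence $(E\otimes W(R))^\times$ embeds in $\gl_d(R)$.

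Take $R=\bigcup_k\F_p[s^{\pm1/p^k}]$, and map $A$ to $W(R)$ by sending $s$ to its Teichm\"uller representative. This map is injective modulo $p$, and hence modulo every $p^k$. So $E\otimes A$ embeds in $E\otimes W(R)$. A finitely generated subgroup of $\gl_d(R)$ has its entries in one of the rings $\F_p[s^{\pm1/p^k}]$, and each of these is a Laurent polynomial ring.
\end{proof}

\subsection{Non-linearity in higher class}

\begin{lemma}\label{chain}
If $G$ is nilpotent of class $c\ge3$, then $\Ga$ is not linear over any commutative ring.
\end{lemma}

\begin{proof}
The group $\gamma_{c-2}(G)$ is not contained in $Z_2(G)$. By Lemma \ref{e}, there is a nontrivial $e=e(g,h)\in\gamma_{c-1}(N)$. Choose $a\in G$ with $\varepsilon_{g,h}(a)\ne1$. Since $a\inv ea=u_1(\varepsilon_{g,h}(af_0))$ and $\varepsilon_{g,h}(1)=1$, we have $[e,a]\ne1$. Take $e^{(j)}\in\gamma_{c-1}(N)$ and $a^{(j)}\in N$ as in Lemma \ref{lifts}. Then
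$$[e^{(j)},a^{(j)}]\ne1,\qquad[e^{(i)},a^{(j)}]=1\quad(i<j).$$
The first statement is seen on the sequences beginning with $1^j$. For the second, $e^{(i)}$ fixes all these sequences and $a^{(j)}$ permutes them, so the commutator fixes $\xi$. It lies in $\gamma_c(N)$, which is central by Lemma \ref{nil}. So it is trivial by Lemma \ref{lifts}.

Suppose $\Ga\le\gl_d(R)$ with $R$ commutative. Since $\Ga$ is finitely generated, we may assume that $R$ is Noetherian. Then some matrix $e^{(j)}$ is an $R$-linear combination of $e^{(0)},\dots,e^{(j-1)}$. It therefore commutes with $a^{(j)}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $G$ be a $p$-group of class at most two. The module in Lemma \ref{aff} is $(B\oplus V^2)\otimes A$. Adding one coordinate makes the affine action linear on $M\otimes A$, where $M=B\oplus V^2\oplus\Z/|G|$. So $\Ga$ embeds in $(\operatorname{End}(M)\otimes A)^\times$, and Lemma \ref{witt} shows that it is linear over $\F_p[t^{\pm1}]$.

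Any $G$ of class at most two is the direct product of its Sylow subgroups, and $\Ga$ embeds in the product of their automata groups. So $\Ga$ is linear over a finite product of fields. If a prime $p$ divides $|G|$ and $g$ has order $p$, then by Lemma \ref{two} the $g_n$ generate an infinite elementary abelian $p$-group. Such a group is linear over a field only in characteristic $p$. Hence, as observed in \cite{Y1}, linearity over a single field forces $G$ to be a $p$-group.

Nilpotent groups of higher class are excluded by Lemma \ref{chain}. Finally, let $G$ be non-nilpotent, and suppose $\Ga\le\gl_d(R)$ with $R$ commutative and Noetherian. Being locally finite-by-cyclic, $\Ga$ and its quotients contain no non-abelian free subgroup. By the Tits alternative \cite{Ti}, the image of $\Ga$ modulo each of the finitely many minimal primes of $R$ is virtually solvable. The nilradical of $R$ is nilpotent, so the common kernel of these maps is a nilpotent group. Thus $\Ga$ is virtually solvable and satisfies a law, contrary to Theorem \ref{torsion}.
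\end{proof}

\end{document}
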